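\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{m}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\DM}{DM^{\mathit{eff}}}
\newcommand{\hh}{\mathcal H}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\sh}[1]{\underline{#1}}

\begin{document}

\title{Unbounded Slices and the Higher Unramified Cohomology of Cubic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

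\begin{abstract}
We show that the slices of a geometric motive can have infinitely many non-zero homology
sheaves. This happens for the cubic surface $x^{3}+y^{3}+2z^{3}+3t^{3}=0$ over $\Q$. After
adjoining a cube root of unity, the $q$-th derived functor of unramified cohomology of $\Gm$
on this surface is an elementary abelian $3$-group of rank $2^{q-5}$, for every $q\geq 5$.
We also determine, in terms of the Picard lattice, which geometrically rational surfaces
with a rational point have a bounded birational motive.
\end{abstract}

\maketitle

\section{Introduction} \label{sec.intro}

The purpose of this paper is to decide whether the slices of a geometric motive are bounded
for the homotopy $t$-structure. With integral coefficients the answer is negative, already
for surfaces over $\Q$.

Huber and Kahn \cite{HK} constructed the slice functors $s_{n}$ on Voevodsky's category of
effective motives, and conjectured that they preserve geometric motives. Ayoub \cite{Ay}
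disproved this by means of a threefold whose Griffiths group has infinite rank. In his
argument one homology sheaf is too large. This leaves open the weaker possibility that every
slice has only finitely many non-zero homology sheaves. We know no place where this weaker
form is stated as a conjecture, and none where it is decided. It is plausible for two reasons.
Geometric motives themselves are bounded with finite coefficients, and the Beilinson--Soul\'e
conjecture predicts the same integrally. Also, the slices computed by Kahn and Levine
\cite{KL} for Severi--Brauer varieties of prime degree are shifted twists of single sheaves.

There is a parallel question for the functor $R_{\nr}$ of Kahn and Sujatha \cite{KS1}, which
is right adjoint to the inclusion of birational motives: do the groups $R^{q}_{\nr}\Gm(X)$
vanish for $q$ large? These groups are studied in low degrees in \cite{KS2}. The behavior of
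$R_{\nr}$ on coproducts is studied in \cite{Ku}.

The idea of the proof is the following. For a geometrically rational surface $X$ with a
rational point, the birational motive $s_{0}M(X)$ differs from $M(X)$ essentially by a Tate
twist of the Picard lattice $\Lambda$. We compute this twist by resolving $\Lambda$ with
permutation lattices. If the Galois group is $G=(\Z/p)^{2}$, the functor
\[ Q(\Lambda)=\Lambda \Big/ \sum_{|C|=p}\Lambda^{C} \]
turns such a resolution into a free resolution over a finite local ring $R$. For $p=3$ this
ring is $\F_{3}[u,v]/(u,v)^{2}$, and for our cubic surface $Q(\Lambda)$ is its residue field,
whose Betti numbers are $2^{j}$.

The algebra involved has several precedents. The resolutions are iterates of the coflasque
resolutions of Colliot-Th\'el\`ene and Sansuc \cite{CTS}, or equivalently projective
resolutions of cohomological Mackey functors. That they can be infinite goes back to Arnold
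\cite{Ar} and Tambara \cite{Ta}, and their exponential growth modulo $p$ was found by Bouc
\cite{Bo}. The order of $Q(\Lambda)$ is a form of the regulator constant of \cite{DD}. The
description of the top slices by the Picard sheaf is from \cite{HK}, and the reduction of
$R_{\nr}\Gm$ to $1$-cycles is from \cite{KS2}.

The paper is organized as follows. The theorems appear in \S\ref{sec.main}, where they are
deduced from the later sections. Conventions and quoted results are collected in
\S\S\ref{sec.not}--\ref{sec.mot}. Section \ref{sec.perm} contains the algebra, see
\ref{prop.syzygy}, \ref{thm.free}, \ref{thm.ext}. In \S\ref{sec.slices} we express the slices
of a geometrically rational surface through its Picard lattice, see \ref{thm.field},
\ref{thm.surface}. In \S\ref{sec.cubic} we compute $Q(\Lambda)$ and $R$ for diagonal cubics,
see \ref{thm.Qcubic}, \ref{lem.R3}.

\subsection{Main Results} \label{sec.main}

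Throughout, $k$ is a field of characteristic zero, $\omega$ is a primitive cube root of unity,
and $\hh_{i}$ denotes the $i$-th homology sheaf of a motive.

\begin{thm} \label{mainthm1}
Assume that $\omega\in k$, and let $a,b\in k^{\times}$ be independent modulo cubes. Let
$X\subset \mathbb P^{3}_{k}$ be the surface $x^{3}+y^{3}+az^{3}+bt^{3}=0$. Then:
\begin{enumerate}
\item \label{mainthm1.1} For every $q\geq 5$, $R^{q}_{\nr}\Gm(X)\cong (\Z/3)^{2^{q-5}}$.
\item \label{mainthm1.2} There is a finitely generated extension $F/k$ such that for every
$i\geq 5$, the group $\hh_{i}(s_{0}M(X))(F)$ has a direct summand isomorphic to
$(\Z/3)^{2^{i+1}}$.
\end{enumerate}
In particular, neither $s_{0}M(X)$ nor $s_{1}M(X)$ is bounded.
\end{thm}
\begin{proof}
By \S\ref{sec.cubic.main}, the surface $X$ satisfies the hypotheses of \S\ref{sec.tower} with
$G=(\Z/3)^{2}$. Let $P_{\bullet}$ be a permutation resolution of its Picard lattice $\Lambda$.
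By \ref{thm.Qcubic}, $Q(\Lambda)$ is the residue field $\F_{3}$ of $R$.

\eqref{mainthm1.1}: From \ref{thm.surface}\eqref{thm.surface.3} and \ref{thm.ext} we obtain
\[ R^{q}_{\nr}\Gm(X)^{\oplus 3}\cong \Ext^{q-4}_{R}(\F_{3},R). \]
By \ref{lem.betti}, the right side is an $\F_{3}$-vector space of dimension $3\cdot 2^{q-5}$.

\eqref{mainthm1.2}: We apply \ref{thm.field} to the test functor $\Phi_{0}$ of \ref{thm.free}.
It yields a field $F$ such that $\Tor^{R}_{j+3}(\F_{3},\F_{3})$ is a direct summand of
$\hh_{j}(\sh\Lambda\otimes\Gm)(F)$ for every $j\geq 1$. We take $j=i-2$ and use
\ref{thm.surface}\eqref{thm.surface.2} and \ref{lem.betti}. The assertion about $s_{1}$
follows from \ref{thm.surface}\eqref{thm.surface.1}.
\end{proof}

For geometrically rational surfaces, boundedness turns out to be no weaker than the property
conjectured by Huber and Kahn.

\begin{thm} \label{mainthm2}
Let $X$ be a smooth projective geometrically rational surface over $k$ with a rational point.
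Let $L/k$ be a finite Galois extension which splits $X$ (see \S\ref{sec.tower}), with group
$G$. The following conditions are equivalent:
\begin{enumerate}
\item \label{mainthm2.1} $s_{0}M(X)$ is geometric.
\item \label{mainthm2.2} $s_{0}M(X)$ is bounded.
\item \label{mainthm2.3} The $G$-lattice $\Lambda=\Pic(X_{L})$ has finite permutation
dimension (see \ref{def.res}).
\end{enumerate}
\end{thm}
\begin{proof}
Let $P_{\bullet}$ be a permutation resolution of $\Lambda$. By \eqref{eq.triangle},
$s_{0}M(X)$ is geometric if and only if $\sh\Lambda\otimes\Gm$ is geometric.

\eqref{mainthm2.3}$\Rightarrow$\eqref{mainthm2.1}: The sheaf $\sh\Lambda$ has a finite
resolution by direct summands of motives of finite $k$-schemes (see \S\ref{sec.artin}), so it
is geometric.

\eqref{mainthm2.1}$\Rightarrow$\eqref{mainthm2.2}: For $j\geq 1$ consider the distinguished
triangle
\[ \sh{P}_{<j}\rightarrow \sh\Lambda \stackrel{\delta}{\rightarrow} \sh{\Omega}^{j}[j], \]
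where $\sh P_{<j}$ is the stupid truncation and $\Omega^{j}$ is as in \ref{def.res}. The motive
$\sh\Omega^{j}\otimes\Gm$ has no homology in negative degrees. Hence, by
\ref{thm.facts}\eqref{facts.cd}, $\delta\otimes\Gm=0$ for $j$ large, and then $\delta=0$ by
\ref{thm.facts}\eqref{facts.canc}. So $\sh\Lambda\otimes\Gm$ is a direct summand of
$\sh P_{<j}\otimes\Gm$, which is bounded by \ref{lem.artin}\eqref{lem.artin.1}. We conclude by
\eqref{eq.triangle} and \ref{lem.Nbounded}.

\eqref{mainthm2.2}$\Rightarrow$\eqref{mainthm2.3}: By
\ref{thm.surface}\eqref{thm.surface.2} there is $j\geq 1$ with
$\hh_{j}(\sh\Lambda\otimes\Gm)=0$. By \ref{thm.field}, $H_{j+3}(\Phi(P_{\bullet}))=0$ for
every test functor $\Phi$. Now \ref{lem.split} applies.
\end{proof}

The Galois action on the $27$ lines of a smooth cubic surface defines a subgroup of the Weyl
group $W(E_{6})$, up to conjugacy. Let $D\cong(\Z/3)^{2}$ be the subgroup attached to the
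surfaces of \ref{mainthm1}; it does not depend on $k$, $a$ or $b$ (see
\S\ref{sec.cubic.main}).

\begin{cor} \label{maincor}
Let $X$ be a smooth cubic surface over $k$ with a rational point, whose Galois group in
$W(E_{6})$ contains a conjugate of $D$. Then $s_{0}M(X)$ is neither bounded nor geometric. This
applies when the Galois group is all of $W(E_{6})$, and to the surface
$x^{3}+y^{3}+2z^{3}+3t^{3}=0$ over $\Q$.
\end{cor}
\begin{proof}
The field of definition of the lines splits $X$. Finite permutation dimension is inherited by
subgroups, so by \ref{mainthm2} it suffices to show that the Picard lattice has infinite
permutation dimension over $D$. Otherwise, by \ref{thm.free} and \ref{thm.Qcubic}, the
$R$-module $\F_{3}$ would have finite projective dimension. This contradicts \ref{lem.betti}.
\end{proof}

Finally, $s_{0}$ can take a single sheaf to an unbounded motive, and this occurs at every odd
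prime.

\begin{thm} \label{mainthm3}
Let $p$ be an odd prime, and assume that $k$ has a Galois extension with group $(\Z/p)^{2}$.
Then there is a $k$-torus $T$ of dimension $2(p-1)$ such that $\hh_{i}(s_{0}T)$ has non-zero
$p$-torsion for every $i\geq 2$. Here $T$ is regarded as a sheaf with transfers.
\end{thm}
\begin{proof}
Let $T$ be the torus whose cocharacter lattice is the lattice $M$ of \ref{lem.glue}. The
contraction of $T$ is $\sh M$. So by \ref{thm.facts}\eqref{facts.contr} there is a
distinguished triangle $\sh M\otimes\Gm\rightarrow T\rightarrow s_{0}T$, and
$\hh_{i}(s_{0}T)\cong\hh_{i-1}(\sh M\otimes\Gm)$ for $i\geq 2$. By \ref{thm.field} and
\ref{thm.free}, the value of this sheaf on some field contains
$\Tor^{R}_{i+2}(\F_{p},\F_{p})$. This group is non-zero by \ref{lem.glue}.
\end{proof}

The dimension in \ref{mainthm1} is the smallest possible. Indeed, if $X$ is a smooth projective
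geometrically connected curve, then $s_{0}M(X)$ is the cone of $\Z(1)[2]\rightarrow M(X)$,
which is a geometric motive and a single sheaf. On the other hand, our method needs non-cyclic
Galois groups and produces only torsion. It does not decide boundedness over algebraically
closed or finite fields, nor with rational coefficients.

\subsection{Definitions and Notation} \label{sec.not}

Let $G$ be a finite group. A \emph{lattice} is a $\Z[G]$-module which is free of finite rank
over $\Z$, and $M^{\vee}=\Hom(M,\Z)$ is its dual. A \emph{permutation lattice} is a finite
direct sum of lattices $\Z[G/H]$. Such a lattice $A$ is isomorphic to its dual, and
$H^{1}(H,A)=0$ for every subgroup $H\subseteq G$. Tensor products of $G$-modules are taken
over $\Z$, with the diagonal action. Thus $(\Z[G/H]\otimes M)^{G}\cong M^{H}$, naturally in
$M$.

We write $\DM$ for the unbounded triangulated category of effective motivic complexes over
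$k$, for the Nisnevich topology and with integral coefficients \cite{V1}, \cite{KS1}. Its
internal Hom is $\iHom$, and $\Gm=\Z(1)[1]$. A motive is \emph{geometric} if it lies in the
thick subcategory generated by the motives $M(Y)$ of smooth varieties. It is \emph{bounded} if
only finitely many of its homology sheaves are non-zero. These are homotopy invariant sheaves
with transfers, so they vanish as soon as they vanish on all finitely generated extensions of
$k$. The tensor product of two motives without homology in negative degrees again has this
property.

\subsection{Motivic complexes} \label{sec.mot}

We will use the following known results.

\begin{thm} \label{thm.facts}
\leavevmode
\begin{enumerate}
\item \label{facts.canc} The functor $M\mapsto M(1)$ is fully faithful on $\DM$ \cite{V2}.
\item \label{facts.dual} Effective Chow motives embed in $\DM$. For a smooth projective
surface $X$ one has $M(X)\cong\iHom(M(X),\Z(2)[4])$ \cite[\S4]{V1}.
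\item \label{facts.neg} If $Y$ is smooth over a field of characteristic zero and $n\geq 1$,
then $H^{j}(Y,\Z/n(2))=0$ for $j<0$ \cite{MS}, \cite{SV}.
\item \label{facts.contr} If $\mathcal F$ is a homotopy invariant sheaf with transfers, then
$\iHom(\Gm,\mathcal F)$ is the \emph{contraction}
$U\mapsto\mathcal F(U\times\Gm)/\mathcal F(U)$, placed in degree $0$
\cite[Lectures 23, 24]{MVW}.
\item \label{facts.cd} If $M$ is geometric, there is $j_{0}$ such that $\Hom(M,E[j])=0$ for
all $j\geq j_{0}$ and all $E$ without homology in negative degrees. This holds because the
Nisnevich cohomological dimension of a variety is at most its dimension.
\end{enumerate}
\end{thm}

Following \cite{HK}, let $f_{n}M=\iHom(\Z(n),M)(n)$, and define the slice $s_{n}M$ by the
distinguished triangle $f_{n+1}M\rightarrow f_{n}M\rightarrow s_{n}M$. A motive $E$ is
\emph{birational} if $\iHom(\Z(1),E)=0$. The inclusion of the birational motives in $\DM$ has
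left adjoint $s_{0}$, and it has a right adjoint $R_{\nr}$ \cite{KS1}. We write $R^{q}_{\nr}E$
for the $q$-th cohomology sheaf of $R_{\nr}E$. These sheaves are birational, so they have no
higher cohomology on smooth varieties \cite[Lem.~1.1]{KS2}. Hence for $X$ smooth:
\begin{equation} \label{eq.Rnr}
R^{q}_{\nr}E(X)\cong\Hom(M(X),R_{\nr}E[q])\cong\Hom(s_{0}M(X),E[q]).
\end{equation}

\section{Permutation resolutions} \label{sec.perm}

This section concerns only modules over a finite group $G$.

\subsection{Resolutions and test functors} \label{sec.res}

\begin{defi} \label{def.res}
A complex of lattices is \emph{strictly exact} if its complex of $H$-invariants is exact for
every subgroup $H\subseteq G$. A \emph{permutation resolution} of a lattice $M$ is a strictly
exact complex
\[ \cdots\rightarrow P_{2}\stackrel{d_{2}}{\rightarrow}P_{1}\stackrel{d_{1}}{\rightarrow}
P_{0}\rightarrow M\rightarrow 0 \]
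in which the $P_{j}$ are permutation lattices. We put $\Omega^{0}=M$, and
$\Omega^{j}=d_{j}(P_{j})$ for $j\geq 1$. We say that $M$ has \emph{finite permutation
dimension} if there is a strictly exact complex
$0\rightarrow A_{n}\rightarrow\cdots\rightarrow A_{0}\rightarrow M\rightarrow 0$ in which each
$A_{j}$ is a direct summand of a permutation lattice.
\end{defi}

Permutation resolutions exist. Indeed, let $G$ act trivially on the groups $M^{H}$. Then
$\bigoplus_{H}\Z[G/H]\otimes M^{H}\rightarrow M$ is surjective on all invariants, and one
repeats the construction with its kernel. From now on, $P_{\bullet}$ is a permutation
resolution of $M$, and $P^{\bullet}=P_{\bullet}^{\vee}$ is the dual cochain complex.

\begin{lem} \label{lem.cyclic}
We have $H^{j}(P^{\bullet})=0$ for $j\geq 1$. If $C\subseteq G$ is cyclic, then
$H^{j}((P^{\bullet})^{C})=0$ for $j\geq 2$.
\end{lem}
\begin{proof}
The sequences $0\rightarrow\Omega^{j+1}\rightarrow P_{j}\rightarrow\Omega^{j}\rightarrow 0$
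split over $\Z$, so their duals are exact. This gives the first assertion. Since
$H^{1}(C,P^{j-1})=0$, it also gives
\[ H^{j}((P^{\bullet})^{C})\cong H^{1}(C,(\Omega^{j-1})^{\vee}) \qquad (j\geq 1). \]
By duality for Tate cohomology, the right side is dual to $\hat H^{-1}(C,\Omega^{j-1})$. By
periodicity, this group is isomorphic to $H^{1}(C,\Omega^{j-1})$. For $j\geq 2$ the last group
vanishes, because $P_{j-2}^{C}\rightarrow(\Omega^{j-2})^{C}$ is surjective and
$H^{1}(C,P_{j-2})=0$.
\end{proof}

\begin{defi} \label{def.test}
For a lattice $A$, let $h_{A}$ be the functor $P\mapsto(A\otimes P)^{G}=\Hom_{G}(A^{\vee},P)$
from permutation lattices to abelian groups. A \emph{test functor} is a quotient of $h_{A}$ for
some permutation lattice $A$.
\end{defi}

Every subfunctor $\Psi$ of $h_{A}$ is a test functor. To see this, choose finitely many
generators of each of the groups $\Psi(\Z[G/H])$ and apply Yoneda's lemma.

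\begin{lem} \label{lem.split}
Let $j\geq 1$, and assume that $H_{j}(\Phi(P_{\bullet}))=0$ for every test functor $\Phi$. Then
$M$ has finite permutation dimension.
\end{lem}
\begin{proof}
Let $\Phi$ be the cokernel of $d_{j}^{\ast}:\Hom_{G}(P_{j-1},-)\rightarrow\Hom_{G}(P_{j},-)$.
The class of the identity in $\Phi(P_{j})$ is a cycle, hence a boundary. So there are
equivariant maps $s$, $t$ with $\mathrm{id}_{P_{j}}=d_{j+1}s+td_{j}$. Then
$d_{j}=d_{j}td_{j}$, so $t$ restricts to a section of $P_{j}\rightarrow\Omega^{j}$. Thus
$0\rightarrow\Omega^{j}\rightarrow P_{j-1}\rightarrow\cdots\rightarrow P_{0}\rightarrow M
\rightarrow 0$ is a complex of the required form.
\end{proof}

\begin{prop} \label{prop.syzygy}
For every test functor $\Phi$ there is a lattice $B$ such that:
\begin{enumerate}
\item \label{prop.syzygy.1} $H^{1}(H,B)=0$ for every subgroup $H\subseteq G$.
\item \label{prop.syzygy.2} $H_{j}((B\otimes P_{\bullet})^{G})\cong
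H_{j+3}(\Phi(P_{\bullet}))$ for every $j\geq 1$.
\end{enumerate}
\end{prop}
\begin{proof}
By the observation after \ref{def.test} and Yoneda's lemma, there are maps of permutation
lattices $A_{2}\rightarrow A_{1}\rightarrow A_{0}$ which induce an exact sequence of functors
\[ h_{A_{2}}\rightarrow h_{A_{1}}\rightarrow h_{A_{0}}\rightarrow\Phi\rightarrow 0. \]
Let $B=\ker(A_{2}\rightarrow A_{1})$ and $B'=\ker(A_{1}\rightarrow A_{0})$. Evaluating at
$\Z[G/H]$, we see that $A_{2}^{H}\rightarrow (B')^{H}$ is surjective for every $H$. Therefore
$0\rightarrow B\rightarrow A_{2}\rightarrow B'\rightarrow 0$ is exact, and $H^{1}(H,B)$ injects
into $H^{1}(H,A_{2})=0$. This proves \eqref{prop.syzygy.1}.

The kernel of $h_{A_{2}}\rightarrow h_{A_{1}}$ is $h_{B}$. So we have an exact sequence of
complexes:
\[ 0\rightarrow h_{B}(P_{\bullet})\rightarrow h_{A_{2}}(P_{\bullet})\rightarrow
h_{A_{1}}(P_{\bullet})\rightarrow h_{A_{0}}(P_{\bullet})\rightarrow\Phi(P_{\bullet})
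\rightarrow 0. \]
The three middle terms are direct sums of complexes $P_{\bullet}^{H}$, so their homology is
concentrated in degree $0$. Shifting dimensions three times gives \eqref{prop.syzygy.2}.
\end{proof}

\subsection{The group $(\Z/p)^{2}$} \label{sec.pp}

Now let $G=(\Z/p)^{2}$ with $p$ prime, and let $C$ run over its $p+1$ subgroups of order $p$.
For a subgroup $H$, let $N_{H}=\sum_{g\in H}g$. We define:
\[ Q(M)=M\Big/\sum_{C}M^{C},\qquad R=Q(\Z[G])=\Z[G]\Big/\sum_{C}N_{C}\,\Z[G]. \]
Since $N_{C}M\subseteq M^{C}$, the group $Q(M)$ is an $R$-module. We have
$\sum_{C}N_{C}=p+N_{G}$, and $N_{G}$ is a multiple of each $N_{C}$. So $R$ is a quotient of
$\F_{p}[G]$; it is a finite local ring with residue field $\F_{p}$.

\begin{lem} \label{lem.four}
For every lattice $M$ there is a natural exact sequence:
\[ 0\rightarrow(M^{G})^{\oplus p}\rightarrow\bigoplus_{C}M^{C}\rightarrow M\rightarrow Q(M)
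\rightarrow 0. \]
\end{lem}
\begin{proof}
Every non-trivial character of $G$ is trivial on exactly one $C$. Hence
\begin{equation} \label{eq.isotypic}
(M/M^{G})\otimes\Q=\bigoplus_{C}\,(M^{C}/M^{G})\otimes\Q.
\end{equation}
The group $M/M^{G}$ is torsion-free. So if $\sum_{C}m_{C}=0$ with $m_{C}\in M^{C}$, then every
$m_{C}$ lies in $M^{G}$. The kernel of $\bigoplus_{C}M^{C}\rightarrow M$ is therefore the
kernel of the sum map $(M^{G})^{\oplus(p+1)}\rightarrow M^{G}$.
\end{proof}

\begin{thm} \label{thm.free}
The complex $Q(P_{\bullet})$ is a free resolution of $Q(M)$ over $R$. The functor
$\Phi_{0}(P)=Q(P)\otimes_{R}\F_{p}$ is a test functor, and
\[ H_{j}(\Phi_{0}(P_{\bullet}))\cong\Tor^{R}_{j}(Q(M),\F_{p}). \]
If $M$ has finite permutation dimension, then $Q(M)$ has finite projective dimension over $R$.
\end{thm}
\begin{proof}
Apply \ref{lem.four} to the terms of a strictly exact complex. The first three complexes
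obtained are exact, hence so is the fourth. Thus $Q$ takes strictly exact complexes to exact
complexes. If $H\neq 1$, then some $C$ acts trivially on $\Z[G/H]$, so $Q(\Z[G/H])=0$. Hence
$Q$ takes permutation lattices to free $R$-modules, and their direct summands to projective
modules. Finally, $\Phi_{0}$ is a quotient of $h_{\Z[G]}$, which is the functor $P\mapsto P$.
\end{proof}

\begin{thm} \label{thm.ext}
For every $j\geq 1$ there is an isomorphism of abelian groups:
\[ H^{j+2}((P^{\bullet})^{G})^{\oplus p}\cong\Ext^{j}_{R}(Q(M),R). \]
\end{thm}
\begin{proof}
Let $S^{\bullet}=\sum_{C}(P^{\bullet})^{C}$. By \ref{lem.four} there are short exact sequences
of complexes:
\[ 0\rightarrow S^{\bullet}\rightarrow P^{\bullet}\rightarrow Q(P^{\bullet})\rightarrow 0,
\qquad
0\rightarrow((P^{\bullet})^{G})^{\oplus p}\rightarrow\bigoplus_{C}(P^{\bullet})^{C}
\rightarrow S^{\bullet}\rightarrow 0. \]
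By \ref{lem.cyclic}, for $j\geq 1$ their connecting maps are isomorphisms:
\[ H^{j}(Q(P^{\bullet}))\cong H^{j+1}(S^{\bullet})\cong
H^{j+2}((P^{\bullet})^{G})^{\oplus p}. \]
By \ref{thm.free}, it remains to find an isomorphism $Q(P^{\vee})\cong\Hom_{R}(Q(P),R)$,
natural in the permutation lattice $P$.

For $\varphi\in P^{\vee}$ and $m\in P$, let
$\langle\varphi,m\rangle=\sum_{g}\varphi(g^{-1}m)\,g\in\Z[G]$. This is $\Z[G]$-linear in $m$.
If either $\varphi$ or $m$ is fixed by $C$, then $\langle\varphi,m\rangle$ lies in
$\Z[G]^{C}=N_{C}\,\Z[G]$. So we obtain a natural homomorphism
$Q(P^{\vee})\rightarrow\Hom_{R}(Q(P),R)$. For $P=\Z[G/H]$ with $H\neq 1$, both sides vanish.
For $P=\Z[G]$, the map $\varphi\mapsto\langle\varphi,1\rangle$ is a bijection
$P^{\vee}\rightarrow\Z[G]$ which identifies $(P^{\vee})^{C}$ with $\Z[G]^{C}$ for every $C$.
So the homomorphism is bijective in this case too.
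\end{proof}

\begin{lem} \label{lem.glue}
There is a lattice $M$ of rank $2(p-1)$ with $Q(M)\cong\F_{p}$. If $p$ is odd, then
$\Tor^{R}_{j}(\F_{p},\F_{p})\neq 0$ for every $j\geq 0$.
\end{lem}
\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity and $\mathfrak p=(1-\zeta)\subset\Z[\zeta]$.
Let $(i,j)\in G$ act on $\Z[\zeta]^{2}$ by $(\zeta^{i},\zeta^{j})$, and let $M$ consist of the
pairs which are congruent modulo $\mathfrak p$. Two of the groups $M^{C}$ are
$\mathfrak p\oplus 0$ and $0\oplus\mathfrak p$, and the others vanish. So $Q(M)\cong\F_{p}$.

In $\F_{p}[G]$ we have $N_{C}=(c-1)^{p-1}$, where $c$ generates $C$. If $p$ is odd, this lies
in the square of the maximal ideal, so $R$ is not a field. An Artinian local ring which is not
a field is not regular, so its residue field has infinite projective dimension.
\end{proof}

\section{The Slices of a Geometrically Rational Surface} \label{sec.slices}

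In this section $L/k$ is a finite Galois extension with group $G$.

\subsection{Artin sheaves} \label{sec.artin}

A lattice $M$ defines a locally constant \'etale sheaf, and hence a homotopy invariant
Nisnevich sheaf with transfers $\sh M$. If $U$ is smooth and connected, then $\sh M(U)=M^{H}$,
where $H$ is the stabilizer of a component of $U_{L}$. Moreover,
$\sh{\Z[G/H]}=M(\Spec\,L^{H})$; see \cite[\S3.4]{V1} and \cite[Lecture 6]{MVW}. A strictly
exact complex of lattices therefore gives an exact complex of sheaves. In particular, a
permutation resolution gives an isomorphism $\sh P_{\bullet}\cong\sh M$ in $\DM$.

\begin{lem} \label{lem.artin}
\leavevmode
\begin{enumerate}
\item \label{lem.artin.1} If $P$ is a permutation lattice, then $\sh P\otimes\Gm$ is the torus
with cocharacter lattice $P$, placed in degree $0$. This identification is natural in $P$.
\item \label{lem.artin.2} For every finitely generated extension $F/k$:
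\[ \hh_{j}(\sh M\otimes\Gm)(F)\cong
H_{j}\big((P_{\bullet}\otimes(L\otimes_{k}F)^{\times})^{G}\big). \]
\item \label{lem.artin.3} $\Hom(\sh M,\Z[j])\cong H^{j}((P^{\bullet})^{G})$.
\end{enumerate}
\end{lem}
\begin{proof}
\eqref{lem.artin.1}: The motive of $\Spec\,L^{H}$ is self-dual, and direct image along a finite
map is exact for the Nisnevich topology. So $\sh{\Z[G/H]}\otimes\Gm$ is the Weil restriction of
$\Gm$ from $L^{H}$. Thus $\sh P\otimes\Gm$ is a torus. Over $L$ it is $P\otimes_{\Z}\Gm$,
naturally in $P$, and the claim follows by Galois descent.

\eqref{lem.artin.2}, \eqref{lem.artin.3}: We filter $\sh P_{\bullet}$ by its stupid
truncations. In a given degree only finitely many steps matter, since $\sh P_{>n}$ and
$\sh P_{>n}\otimes\Gm$ have no homology in degrees $\leq n$. For \eqref{lem.artin.2}, the
resulting spectral sequence has a single row by \eqref{lem.artin.1}. The same is true for
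\eqref{lem.artin.3}, since $\Hom(\sh P,\Z[j])$ is $\Hom_{G}(P,\Z)$ for $j=0$ and vanishes for
$j\neq 0$.
\end{proof}

The next result says that multiplicative groups of fields are large enough to replace any test
functor.

\begin{thm} \label{thm.field}
Let $\Phi$ be a test functor. Then there is a finitely generated extension $F/k$ such that for
every $j\geq 1$, the group $H_{j+3}(\Phi(P_{\bullet}))$ is a direct summand of
$\hh_{j}(\sh M\otimes\Gm)(F)$.
\end{thm}
\begin{proof}
Let $B$ be the lattice of \ref{prop.syzygy}, let $S$ be the $k$-torus with character lattice
$B$, and let $F=k(S)$. Then $L\otimes_{k}F=L(S)$. The Laurent polynomial ring $L[S]$ is
factorial, and its group of units is $L^{\times}\oplus B$. So we have an exact sequence of
$G$-modules:
\[ 0\rightarrow L^{\times}\oplus B\rightarrow L(S)^{\times}\rightarrow\mathrm{Div}(S_{L})
\rightarrow 0. \]
The last term is a direct sum of modules $\Z[G/H]$. By Hilbert's Theorem 90 and
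\ref{prop.syzygy}\eqref{prop.syzygy.1}:
\[ \Ext^{1}_{\Z[G]}(\Z[G/H],L^{\times}\oplus B)=H^{1}(H,L^{\times}\oplus B)=0. \]
Hence the sequence splits, and $B$ is a direct summand of the $G$-module $L(S)^{\times}$. We
conclude by \ref{lem.artin}\eqref{lem.artin.2} and \ref{prop.syzygy}\eqref{prop.syzygy.2}.
\end{proof}

\subsection{The slice tower} \label{sec.tower}

Let $X$ be a smooth projective geometrically rational surface over $k$, with a rational point
$x_{0}$. We say that $L$ \emph{splits} $X$ if $X_{L}$ is obtained from $\mathbb P^{2}$ or from a
Hirzebruch surface by successively blowing up rational points. Every sufficiently large $L$
does. We fix such an $L$, and write $\Lambda=\Pic(X_{L})$. Let $P_{\bullet}$ be a permutation
resolution of $\Lambda$.

The orthogonal projectors $X\times x_{0}$ and $x_{0}\times X$ give a decomposition:
\[ M(X)\cong\Z\oplus N\oplus\Z(2)[4]. \]
By the projective bundle and blow-up formulas, $N_{L}$ is a direct sum of copies of
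$\Z(1)[2]$.

\begin{lem} \label{lem.Nbounded}
$\hh_{i}(N)=0$ for $i<0$ and for $i\geq 4$.
\end{lem}
\begin{proof}
The case $i<0$ is clear, since $N$ is a direct summand of $M(X)$. Let $i\geq 4$, and let $F/k$
be finitely generated. The motive $N_{L}$ has homology only in degree $1$. So a transfer
argument shows that $\hh_{i}(N)(F)$ is killed by $n=|G|$. It is therefore a quotient of
$\hh_{i+1}(N\otimes\Z/n)(F)$. By \ref{thm.facts}\eqref{facts.dual}, this group is a direct
summand of $H^{3-i}(X_{F},\Z/n(2))$, which vanishes by \ref{thm.facts}\eqref{facts.neg}.
\end{proof}

\begin{lem} \label{lem.f1}
$\iHom(\Z(1)[2],N)\cong\sh\Lambda$.
\end{lem}
\begin{proof}
By \ref{thm.facts}\eqref{facts.canc} and \ref{thm.facts}\eqref{facts.dual}:
\[ \iHom(\Z(1)[2],M(X))\cong\iHom(M(X),\Gm[1]). \]
On a smooth variety, $\Gm$ has no Nisnevich cohomology in degrees $\geq 2$. So the right side
has two homology sheaves. In degree $1$ it is $\Gm$. In degree $0$ it is the sheaf associated
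with $U\mapsto\Pic(X\times U)$. Because $X$ has a rational point, this sheaf is represented by
the Picard scheme of $X$, which is the \'etale group scheme defined by $\Lambda$. Its transfers
are the usual ones, since the transfers of a locally constant sheaf with torsion-free values
are determined by the formula expressing them as sums of Galois conjugates. So the homology in
degree $0$ is $\sh\Lambda$.

On the left side, the summand $\Z$ of $M(X)$ contributes $0$, and the summand $\Z(2)[4]$
contributes $\Gm[1]$. Since $\mathrm{End}(\Gm)=\Z$ has no non-trivial idempotents, the latter
accounts for all the homology in degree $1$.
\end{proof}

Since $s_{0}(\Z(2)[4])=0$ and $s_{0}\Z=\Z$, we deduce from \ref{lem.f1} a decomposition and a
distinguished triangle:
\begin{equation} \label{eq.triangle}
s_{0}M(X)\cong\Z\oplus s_{0}N,\qquad
\sh\Lambda\otimes\Gm[1]\rightarrow N\rightarrow s_{0}N.
\end{equation}

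\begin{thm} \label{thm.surface}
With the notation above:
\begin{enumerate}
\item \label{thm.surface.1} $s_{1}M(X)\cong\sh\Lambda\otimes\Gm[1]$.
\item \label{thm.surface.2} $\hh_{i}(s_{0}M(X))\cong\hh_{i-2}(\sh\Lambda\otimes\Gm)$ for every
$i\geq 5$.
\item \label{thm.surface.3} $R^{q}_{\nr}\Gm(X)\cong H^{q-2}((P^{\bullet})^{G})$ for every
$q\geq 3$.
\end{enumerate}
\end{thm}
\begin{proof}
\eqref{thm.surface.1}: The contraction of $\sh\Lambda$ vanishes. So $f_{2}N=0$, by \ref{lem.f1}
and \ref{thm.facts}\eqref{facts.contr}, and $s_{1}N=f_{1}N$. The other two summands of $M(X)$
have trivial first slice.

\eqref{thm.surface.2}: This follows from \eqref{eq.triangle} and \ref{lem.Nbounded}.

\eqref{thm.surface.3}: For $j\geq 2$, the groups $\Hom(\Z,\Gm[j])$ and $\Hom(N,\Gm[j])$ are
direct summands of $H^{j}_{\mathrm{Nis}}(X,\Gm)=0$. So for $q\geq 3$, \eqref{eq.Rnr} and
\eqref{eq.triangle} give:
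\[ R^{q}_{\nr}\Gm(X)\cong\Hom(s_{0}N,\Gm[q])\cong\Hom(\sh\Lambda\otimes\Gm[1],\Gm[q-1]). \]
By \ref{thm.facts}\eqref{facts.canc}, the last group is $\Hom(\sh\Lambda,\Z[q-2])$. We conclude
by \ref{lem.artin}\eqref{lem.artin.3}.
\end{proof}

\section{Diagonal Cubic Surfaces} \label{sec.cubic}

In this section $k$ and $X$ are as in \ref{mainthm1}.

\subsection{The Picard lattice} \label{sec.cubic.main}

Let $L=k(\alpha,\beta)$, where $\alpha^{3}=a$ and $\beta^{3}=b$. Then $G=(\Z/3)^{2}$. The
surface $X$ contains the rational point $(1:-1:0:0)$. In the coordinates
$(x:y:\alpha z:\beta t)$, the surface $X_{L}$ is the Fermat cubic, whose $27$ lines are defined
over $\Q(\omega)$. Contracting six skew lines, we see that $L$ splits $X$.

Under this identification, $G$ acts on the lines, and hence on $\Lambda=\Pic(X_{L})$, through
the group of automorphisms
\[ g_{ij}=\mathrm{diag}(1,1,\omega^{i},\omega^{j}) \]
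of the Fermat cubic. So the $G$-lattice $\Lambda$ does not depend on $k$, $a$ or $b$, and we may
compute over $\mathbb C$.

Recall that $\Lambda$ is unimodular of rank $7$. The canonical class $K$ is primitive, with
$K^{2}=3$, and $K^{\perp}$ is the root lattice $E_{6}$ up to sign. For a lattice $M$ with a
non-degenerate rational symmetric form, let $d(M)$ be the absolute value of its discriminant.

\begin{prop} \label{prop.disc}
The fixed lattices of $g_{10}$, $g_{01}$, $g_{11}$, $g_{12}$ have $d=3$, $3$, $3$, $9$
respectively. Moreover, $\Lambda^{G}=\Z K$.
\end{prop}
\begin{proof}
The fixed locus of $g_{10}$ on the Fermat surface is a smooth plane cubic curve, and the same
holds for $g_{01}$. The automorphism $g_{11}$ fixes the six points which lie on the lines
$x=y=0$ and $z=t=0$. The automorphism $g_{12}$ fixes the three points on $z=t=0$. By the
Lefschetz fixed point formula, the four traces on $\Lambda$ are $-2$, $-2$, $4$, $1$.

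The group $W(E_{6})$ has exactly three conjugacy classes of elements of order $3$
\cite[Table 9]{Ca}. They are represented by Coxeter elements of root subsystems of type
$rA_{2}$, for $r=1,2,3$. Such an element has trace $7-3r$ on $\Lambda$. Hence our four elements
have $r=3$, $3$, $1$, $2$.

The orthogonal complement of the fixed lattice is the saturation of the root lattice $rA_{2}$.
For $r=1,2$, this root lattice is spanned by a subset of a basis of simple roots, so it is
saturated, with $d=3^{r}$. For $r=3$, the saturation is $E_{6}$, with $d=3$, and the fixed
lattice is $\Z K$. Since $\Lambda$ is unimodular, a non-degenerate saturated sublattice and its
orthogonal complement have the same $d$. This proves both assertions.
\end{proof}

\begin{thm} \label{thm.Qcubic}
$Q(\Lambda)\cong\F_{3}$ as an $R$-module.
\end{thm}
\begin{proof}
Let $\pi$ be the orthogonal projection of $\Lambda$ to $K^{\perp}\otimes\Q$. Its kernel is
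$\Z K=\Lambda^{G}$, so:
\[ Q(\Lambda)\cong\pi(\Lambda)\Big/\sum_{C}\pi(\Lambda^{C}). \]
If $M\subseteq\Lambda$ is a non-degenerate sublattice containing $K$, then $d(\pi(M))=d(M)/3$;
here we put $d(0)=1$. In particular, $d(\pi(\Lambda))=1/3$.

By \eqref{eq.isotypic}, the sum of the $\pi(\Lambda^{C})$ is direct and has finite index in
$\pi(\Lambda)$. It is an orthogonal sum, because its terms lie in distinct rational isotypic
components and the form is invariant. The four elements of \ref{prop.disc} generate the four
subgroups $C$. So the sum has $d=1\cdot 1\cdot 1\cdot 3=3$, and the square of its index is
$3/(1/3)=9$. Thus $Q(\Lambda)$ has order $3$, and so it is the residue field of the local ring
$R$.
\end{proof}

\subsection{Auxiliary results} \label{sec.aux}

\begin{lem} \label{lem.R3}
For $p=3$ we have $R\cong\F_{3}[u,v]/(u,v)^{2}$.
\end{lem}
\begin{proof}
Let $\sigma$, $\tau$ generate $G$. After dividing by $1+\sigma+\sigma^{2}$ we may write
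$\sigma=\omega$. Up to units, the other three elements $N_{C}$ are then represented by the
polynomials
\[ (\tau-\omega)(\tau-\omega^{2}),\qquad(\tau-1)(\tau-\omega),\qquad
(\tau-1)(\tau-\omega^{2}). \]
Each of them divides $\tau^{3}-1$. So $R$ is the quotient of the polynomial ring
$\Z[\omega][\tau]$ by the ideal $I$ which they generate.

Put $u=\omega-1$ and $v=\tau-1$. The difference of two distinct cube roots of unity is a unit
times $u$. Hence $I\subseteq(u,v)^{2}$. Conversely, the difference of the last two generators
is a unit times $uv$. The second generator then shows that $v^{2}\in I$, and the first one that
$u^{2}\in I$. So $I=(u,v)^{2}$. Finally, $(u^{2})=(3)$ in $\Z[\omega]$, and
$\Z[\omega]/(3)\cong\F_{3}[u]/(u^{2})$.
\end{proof}

\begin{lem} \label{lem.betti}
For $p=3$ and $j\geq 1$:
\[ \dim_{\F_{3}}\Tor^{R}_{j}(\F_{3},\F_{3})=2^{j},\qquad
\dim_{\F_{3}}\Ext^{j}_{R}(\F_{3},R)=3\cdot 2^{j-1}. \]
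\end{lem}
\begin{proof}
By \ref{lem.R3}, the maximal ideal $\mathfrak m$ of $R$ is isomorphic to $\F_{3}^{2}$ as an
$R$-module. We use the exact sequence
$0\rightarrow\mathfrak m\rightarrow R\rightarrow\F_{3}\rightarrow 0$. It shows that both
dimensions double when $j\geq 1$ is replaced by $j+1$, and that
$\Tor_{1}^{R}(\F_{3},\F_{3})\cong\mathfrak m$. It also shows that $\Ext^{1}_{R}(\F_{3},R)$ is
the cokernel of
\[ R\rightarrow\Hom_{R}(\mathfrak m,R)=\Hom_{\F_{3}}(\mathfrak m,\mathfrak m). \]
The target has dimension $4$, and the image consists of the scalars. So the cokernel has
dimension $3$.
\end{proof}

\end{document}
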